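# When No Dorm Assignment Is Almost Fair: A Constant-Factor Barrier for Envy-Freeness and Graph Bisections

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the dorm sharing model of Gan, Li and Li, in which agents are assigned to dorms of equal capacity and value the friends they live with. Envy-free assignments need not exist, so one hopes to keep each agent's envy below a vanishing fraction of her number of friends. We show that this is impossible, even with two identical dorms. There is an absolute constant $\varepsilon_0>0$, and there are graphs of arbitrarily large minimum degree, in which every bisection leaves some vertex with less than a $\frac12-\varepsilon_0$ fraction of its neighbours in its own part. Hence neither envy-freeness nor proportionality can be guaranteed within a factor $1-\varepsilon_0$, whatever additive constant is allowed. We prove the same for neighbours in the opposite part, which refutes the bisection conjecture of Bollobás and Scott even in its asymptotic form. In particular, the constant $\frac14$ in two theorems of Ma and Wu cannot be raised to $\frac12$.

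## 1 Introduction

A new class is to be split between two identical halls of residence. The administrator has learned not to promise that nobody will be envious, so she promises less: by changing places, no student could gain more than a tiny percentage of additional friends, plus some fixed number. This looks safe. Coin flips give a typical student half of her friends, up to a square-root error. If the capacities were flexible, she could even let unhappy students move until nobody wanted to. We show that the promise nevertheless cannot always be kept.

Gan, Li and Li [8] formalized this task as the *dorm sharing model*. They showed that envy-free (EF) assignments may not exist and that deciding their existence is NP-complete. They also proved that a Pareto relaxation is attainable for capacity 2, but not for capacity 3. This leaves the question of whether fairness is at least *approximately* attainable in large dorms.

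### 1.1 Main Results

Our main result (Theorem 3.1) is that a loss of a constant fraction is unavoidable, however many friends each agent has. It holds for binary symmetric friendships and two dorms. It survives any relaxation of the capacities that keeps a fixed positive share of the agents in each dorm. It rules out near-perfect approximations of EF, of the weak EF notion of [8], and of the proportional share (Corollary 3.2).

The theorem also covers agents who wish to avoid their neighbours. Bollobás and Scott [4] conjectured that every graph has a bisection in which each vertex $v$ has at least $(\deg v-1)/2$ neighbours on the other side. We show that not even $(\frac12-o(1))\deg v$ can be guaranteed.

The construction is an amplifier. It is easy to force an exponentially small share of the agents to have a clear preference between the dorms. We build a gadget in which such forced agents force a heavier set of agents, and iterate it until almost everybody is forced into the same dorm. The gain comes from a binary tree of indivisible agents. Each of them has negligible influence on any neighbour, but these influences add up along some branch.

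### 1.2 Organization of the Paper

Section 2 reviews related work. Section 3 gives the model and states the results. Section 4 reduces them to a statement about weighted networks. Section 5 builds the tree and spreads its effect. Section 6 builds the amplifier and completes the proof. Section 7 discusses what remains open.

## 2 Related Work

**Envy-free Partitions of Friends.** Li, Micha, Nikolov and Shah [11] showed that $n$ agents can be split into $m$ equal groups with additive envy $O(\sqrt{(n/m)\log m})$, and that envy at most 1 is not always attainable. Deligkas et al. [7] studied further notions and their complexity. Shah and Viswanathan [13] obtained bounds in terms of the maximum degree $\Delta$. For two groups, each agent $i$ gets half of her friends up to an error $O(\sqrt{\deg(i)\log\Delta}+\log\Delta)$. Our theorem shows that this error cannot be replaced by any $o(\deg(i))$ term independent of $\Delta$. Connor et al. [5] determine the unavoidable envy in a different model, where externalities come from the items of other agents.

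**Bisections under Degree Constraints.** Ji, Ma, Yan and Yu [9] disproved the exact form of the Bollobás–Scott conjecture. Ban and Linial [2] studied related questions for regular graphs. The closest work is that of Ma and Wu [12]. They prove that every graph has a bisection giving each vertex $(\frac14-o(1))\deg v$ neighbours in its own part, and another giving as many in the opposite part. They leave the gap between $\frac14$ and $\frac12$ open, as well as the conjecture with an additive $O(1)$ error.

**Techniques.** Our initial forced agents come from the classical device of attaching a vertex to every large subset of a fixed set; compare Kühn and Osthus [10] and Azrieli and Shmaya [1]. Computing with approximate equilibria of gadgets is familiar from [6]. Restoring a signal carried by a bundle of lines goes back to von Neumann [14]. We also use the fourth moment method [3]. The proofs rely only on standard probabilistic inequalities.

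## 3 Dorm Sharing Model and Approximate EF

We consider $n$ agents and two dorms of capacity $c=n/2$, both of value 0 to everyone. Friendships form a simple graph. In an assignment $X$, the utility $u_i(X)$ of agent $i$ is the number of her friends in her dorm. Let $X^{i\leftrightarrow j}$ be the result of swapping $i$ and $j$.

Following [8], $X$ is *EF* if $u_i(X)\ge u_i(X^{i\leftrightarrow j})$ for all $i,j$. It is *weakly EF* if each $i$ satisfies this for some $j$ in each dorm. The *proportional share* of $i$ is $\mathrm{PROP}_i=\frac{c-1}{n-1}\deg(i)$.

**Theorem 3.1.** *There is an absolute constant $\varepsilon_0>0$ with the following property. For every integer $d$ and every $\alpha>0$ there are graphs $G^+$ and $G^-$, of even order and minimum degree at least $d$, such that for every partition into two parts, each containing at least an $\alpha$ fraction of the vertices:*

1. *in $G^+$, some vertex $v$ has fewer than $(\frac12-\varepsilon_0)\deg v$ neighbours in its own part;*
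2. *in $G^-$, some vertex $v$ has fewer than $(\frac12-\varepsilon_0)\deg v$ neighbours in the opposite part.*

**Corollary 3.2.** *For every $k\ge0$ there is a dorm sharing instance in which every assignment $X$ has an agent $i$ such that, for every $j$ in the other dorm,*
$$u_i(X)<(1-\varepsilon_0)\min\{u_i(X^{i\leftrightarrow j}),\ \mathrm{PROP}_i\}-k .$$

*Proof.* Take $G^+$ with $\alpha=\frac12$ and $d\ge2(k+1)/\varepsilon_0$. For the agent given by the theorem, both quantities in the minimum are at least $\deg(i)/2-1$. ∎

## 4 From Graphs to Networks

### 4.1 Networks and States

A node of a network represents a set of agents, and its value is the mean of their dorm labels $\pm1$. We use the same letter for a node and its value. A value is *saturated* if it is $\pm1$. The letter $\sigma$ always ranges over $\{+1,-1\}$.

**Definition 4.1 (network).** A *network* is a finite set of nodes with symmetric weights $w_{uv}\ge0$, loops allowed. Node $v$ has *field* $\phi_v=\sum_uw_{uv}u$ and *degree* $D_v=\sum_uw_{uv}>0$. Each node is a *block*, a *hub* or a *crowd*.

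- Hubs are adjacent only to crowds, and crowds only to blocks and hubs.
- A crowd $c$ has a *mass* $\mu_c>0$. Each *multiplicity* $k_{cv}=w_{cv}/\mu_c$ is an integer, at most 1 if $v$ is a hub. The *valency* of $c$ is $\sum_vk_{cv}$.
- A block adjacent to a crowd is called a *probe*.

To *add a term* $F$, where $F$ is a quadratic form with nonnegative coefficients, means to increase the weights so that each $\phi_v$ grows by $\partial F/\partial v$.

**Definition 4.2 (state).** An *$\varepsilon$-state* gives each node a value in $[-1,1]$, and each hub a value $\pm1$, so that:

- **(S1)** if $v$ is not a probe and $\sigma\phi_v>\varepsilon D_v$, then $v=\sigma$;
- **(S2)** if $v$ is a probe and $\sigma\phi_v>\varepsilon D_v+2\sum_c\mu_c\sqrt{k_{cv}}$, then $\sigma v\ge\frac12$.

We call $2\sum_c\mu_c\sqrt{k_{cv}}$ the *noise* of $v$. Multiplying all weights and masses by a common factor does not change the states.

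**Theorem 4.3.** *There is $\varepsilon\in(0,1)$ such that for all $d$ and $\alpha>0$ there is a network with the following properties. All valencies are at least $d$. One crowd $c^*$ has at least a $1-\alpha$ fraction of the total mass. In every $\varepsilon$-state, $|\phi_{c^*}|\ge D_{c^*}/2$.*

*Proof of Theorem 3.1 from Theorem 4.3.* Put $A=14/\varepsilon$, $\varepsilon_1=A^{-2}$ and $\varepsilon_0=\varepsilon_1/2$. Increase $d$ so that $2/(\varepsilon_1^2d)\le\min\{\varepsilon_1,\alpha/3\}$, and take the network for $d$ and $\alpha/3$.

*The graph.* Rescale so that all weights are at most 1, and let $n_0\to\infty$. Replace each block by $n_0$ vertices, each hub by one vertex, and each crowd $c$ by $\mu_cn_0^2+O(1)$ vertices, making the total even. Join distinct vertices of blocks $u,v$ with probability $w_{uv}$. Join each vertex of a crowd $c$ to a uniformly random set of $k_{cv}$ vertices of each node $v$. All choices are independent.

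Write $\psi[a]$ for the sum of a function $\psi$ over the neighbours of a vertex $a$. With high probability the following hold.

- (a) Vertices of a block $v$ have degree $(D_v+o(1))n_0$, and a hub $v$ has degree $(D_v+o(1))n_0^2$.
- (b) For all subsets $U,V$ of blocks $u,v$, there are $w_{uv}|U||V|+o(n_0^2)$ adjacent pairs in $U\times V$.
- (c) For every crowd $c$ and every $\{-1,0,1\}$-valued $\psi$ on the block and hub vertices, the mean of $(\psi[a]-\mathbb E\psi[a])^2$ over $a\in c$ is at most $\mathbb E\,\psi^2[a]+o(1)$.

Indeed, the variance of $\psi[a]$ is at most $\mathbb E\,\psi^2[a]$. In (b) and (c), Hoeffding's inequality for $\Theta(n_0^2)$ independent bounded variables permits a union bound over the $2^{O(n_0)}$ cases. Fix such graphs. Their minimum degree is at least $d$ for large $n_0$.

*Part 1.* Suppose the assertion fails for all large $n_0$. Then there are colourings $\chi$ by $\pm1$, using each colour on at least an $\alpha$ fraction of the vertices, with
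$$\chi(a)\chi[a]\ge-\varepsilon_1\deg a\qquad\text{for all }a.\tag{1}$$
Pass to a subsequence on which the mean of $\chi$ on each node converges, and use the limits as values.

Hubs satisfy (S1) with $\varepsilon_1$. For a block $v$, sum (1) over its vertices of colour $-\sigma$, whose limiting density is $p=(1-\sigma v)/2$. By (a)–(c) and Cauchy–Schwarz,
$$p\,\sigma\phi_v\le\varepsilon_1pD_v+\sum_c\mu_c\sqrt{k_{cv}p}.$$
This gives (S1) and (S2) with $\varepsilon_1$, since $\sigma v<\frac12$ means $p>\frac14$.

If a crowd has $\sigma\phi_c>2\varepsilon_1D_c$, then by (c) and (1) at most a $1/(\varepsilon_1^2d)$ fraction of it has colour $-\sigma$ in the limit. Reset its value to $\sigma$. Together these resets change each field $\phi_v$ by at most $\varepsilon_1D_v$, and leave the fields of crowds unchanged. We obtain a $2\varepsilon_1$-state.

Hence $|\phi_{c^*}|\ge D_{c^*}/2$, and all but an $\alpha/3$ fraction of $c^*$ has one colour. In the limit this colour covers a fraction at least $(1-\alpha/3)^2>1-\alpha$ of the graph, a contradiction.

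*Part 2.* Modify the network first. Delete all weights between blocks, give each block $v$ a twin $\bar v$, and add the term
$$\frac12\sum_{u,v\text{ blocks}}w_{uv}\,u\,\bar v+\frac A2\sum_{v\text{ block}}D_v(v+\bar v)^2 .$$
Here $w$ and $D$ refer to the original network. Let $\phi'$ denote the new fields, and build graphs from the new network. If the assertion fails, the argument above gives values satisfying (S1) and (S2) with $2\varepsilon_1$, and with $-\phi'$ as the field.

The new degrees of $v$ and $\bar v$ are at most $3AD_v$, so their tolerances are at most $6D_v/A$, apart from noise. If $\sigma(v+\bar v)>0$, then $\bar v\ne-\sigma$, so $\sigma\phi'_{\bar v}\le6D_v/A\le D_v/2$. It follows that $|v+\bar v|\le1/A$.

Now negate the values of all crowds, and compute $\phi$ in the original network. Hubs and crowds satisfy (S1). For a block $v$, the difference $\phi'_{\bar v}-\phi'_v$, taken before the negation, is within $D_v/A$ of $\phi_v$. Suppose $\sigma\phi_v$ exceeds $13D_v/A$ plus the noise. Then either $\bar v=-\sigma$, which gives $\sigma v\ge1-1/A$, or $v$ satisfies the conclusion of (S1) or (S2).

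Rounding all non-probe blocks that are within $1/A$ of $\pm1$ therefore gives an $\varepsilon$-state of the original network. The contradiction follows as in Part 1. ∎

### 4.2 Soft Blocks

We will need blocks that resist being pushed away from 0. A *soft block* is a non-probe block $v$ with an odd, nondecreasing, Lipschitz *resistance* $\rho_v:[-1,1]\to\mathbb R$. Its *force* is $\phi_v-\rho_v(v)$ and its *load* is $\rho_v(1)$. For other nodes, force means field. For a small $\eta>0$, we want soft blocks to satisfy the following in place of (S1):

- **(S3)** if $\sigma(\phi_v-\rho_v(v))>\eta(D_v+\operatorname{Lip}\rho_v)$, then $v=\sigma$.

Soft blocks can be simulated using saturated blocks of both signs. A *supply* is a family of blocks $Y_a$ with probabilities $\lambda_a$. Put $\delta=(\eta/20)^2$ and $J=\lceil20/\eta\rceil$. The supply is *good* in a state if
$$|\mathbb EY|\le\delta\quad\text{and}\quad\mathbb E|Y|\ge1-\delta .$$

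To *serve* $v$ from the supply, create ordinary blocks $v_{a,j}$ for $1\le j\le J$. Substitute $v=\sum_{a,j}\frac{\lambda_a}Jv_{a,j}$ in all terms, and add the term
$$\sum_{a,j}\frac{\lambda_a}J\,\rho_v(j/J)\,Y_av_{a,j}.$$
This raises the degree of $Y_a$ by at most $\lambda_a\rho_v(1)$. We keep writing $\phi_v,D_v$ for the field and degree without the added term.

**Lemma 4.4.** *Let $\varepsilon\le\eta/4$. In an $\varepsilon$-state, every soft block served from a good supply satisfies (S3).*

*Proof.* Drop the subscript $v$ and let $A=\operatorname{Lip}\rho$. By symmetry, suppose $\phi>\rho(v)+\eta(D+A)$. By (S1), $v_{a,j}=1$ whenever $\phi+\rho(j/J)Y_a>\varepsilon(D+A)$. If $v+\eta/2\ge1$, this holds for all $a,j$, so $v=1$.

Otherwise let $\sigma_a=\pm1$ be a sign of $Y_a$. Then $|\mathbb E\sigma_a|\le2\delta$, and $|Y_a-\sigma_a|\le\sqrt\delta$ with probability at least $1-\sqrt\delta$. For such $a$ we have $v_{a,j}=1$ whenever $-\sigma_aj/J\le v+\eta/2$. These pairs $(a,j)$ have total weight at least
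$$\frac{1+v+\eta/2}2-\frac1J-\delta-\sqrt\delta>\frac{1+v}2 ,$$
which is impossible. ∎

**Conventions.** Constants never depend on $d$ or $\alpha$. The constants of Section 5, and $q$ and $M$ in Section 6, are fixed first. Then $\eta$ is chosen small, then $q',H',W$ in Section 6 are chosen large, and $\varepsilon$ is chosen last. From now on, $o(1)$ denotes a quantity bounded by $\eta$ times a constant of the first group. The statements about gadgets assume that their nodes satisfy (S1), (S2) or (S3), as appropriate. We write $\operatorname{clip}(x)=\max\{-1,\min\{1,x\}\}$.

## 5 A Signal That Cannot Vanish

Fix
$$C=4000,\qquad\kappa=10^{-6},\qquad\gamma=\kappa/5,\qquad S=64/\gamma^2,\qquad\beta=4/S .$$
We will *mark* certain blocks $x$ with a *unit* $s>0$. We then write $f(x)$ for the force on $x$ from the part built so far, divided by $s$. A marked block is *contrary* if
$$|x|\le2\beta,\qquad\text{and}\qquad\sigma f(x)>1\ \Longrightarrow\ \sigma x\le-\beta/2 .$$
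So a contrary block stays near 0 and leans against any appreciable force. We first build a gadget whose marked blocks cannot all be contrary, and then turn this into a signal.

### 5.1 The Tree

Let $L\ge d$ be a large multiple of 3. The vertices of the tree are the strings over $\{+,-\}$ of length at most $L$.

For each leaf $\omega$, create crowds $z^+_\omega,z^-_\omega$ of mass $2^{-L}$. Join a probe $a_\omega$ to both with multiplicity $10SL$.

For each string $\nu$ of length $j<L$, let $\mathcal C_\nu$ consist of the crowds $z^+_\omega$ with $\omega$ extending $\nu+$ and the crowds $z^-_\omega$ with $\omega$ extending $\nu-$. Their total mass is $2^{-j}$. Let $\Delta'_\nu$ be their mean value. Create:

- a hub $h_\nu$ and a probe $g_\nu$, joined to all of $\mathcal C_\nu$ with multiplicities $1$ and $S$ respectively;
- a block $g'_\nu$, joined to $g_\nu$ with weight $\kappa S2^{-j}/\beta$;
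- if $3\mid j$, a hub $h'_\nu$ joined to all $z^+_\omega$ with $\omega$ extending $\nu$. Otherwise put $h'_\nu=0$.

All valencies lie in $[10SL,12SL]$. Mark $a_\omega$, $g_\nu$ and $g'_\nu$ with units $20\gamma SL2^{-L}$, $\gamma S2^{-j}$ and $\kappa2^{-j}/(2\beta)$. Then
$$f(a_\omega)=\frac{z^+_\omega+z^-_\omega}{2\gamma},\qquad f(g_\nu)=\frac{\Delta'_\nu+\kappa g'_\nu/\beta}{\gamma},\qquad f(g'_\nu)=2Sg_\nu .$$
Each marked block has degree at most a constant times its unit. By the choice of $S$, its noise is at most a quarter of its unit.

**Lemma 5.1.** *Some marked block of the tree is not contrary.*

*Proof.* Suppose all are contrary. We take $\varepsilon\le1/(1000S)$. Put $b_\nu=h_\nu+Sg_\nu$, so that $|b_\nu|\le9$.

*Step 1: the crowds at a leaf are nearly opposite.* If $\sigma f(a_\omega)>1$, then $\sigma a_\omega\le-2/S$. Both crowds at $\omega$ then have $\sigma\phi\le(-20L+10L)2^{-L}$, so both equal $-\sigma$, a contradiction. Hence $|z^+_\omega+z^-_\omega|\le2\gamma$.

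Put $y_\omega=(z^+_\omega-z^-_\omega)/2$. Let $y_\nu$ be the mean of $y_\omega$ over the leaves extending $\nu$, and let $\Delta_\nu=(y_{\nu+}-y_{\nu-})/2$. Then $|\Delta_\nu-\Delta'_\nu|\le\gamma$.

*Step 2: at every internal vertex,*
$$|b_\nu|\ge\tfrac12\qquad\text{and}\qquad\operatorname{sgn}(b_\nu)\,\Delta_\nu\le3\kappa.\tag{2}$$
Drop the subscript and assume by symmetry that $h=1$. Then $\Delta'\ge-\varepsilon\ge-\gamma$.

- Case 1: $Sg\ge-\frac12$. Then $b\ge\frac12$. Also $g>-\beta/2$, so $f(g)\le1$. This gives $\Delta\le2\kappa+2\gamma\le3\kappa$.
- Case 2: $Sg<-\frac12$. Then $f(g')<-1$, so $g'\ge\beta/2$ and $f(g)\ge(\kappa/2-\gamma)/\gamma>1$. Hence $Sg\le-2$ and $b\le-1$, while $-\Delta\le2\gamma$.

*Step 3: a branch along which the pushes accumulate.* Define $B_\emptyset=0$ and $B_{\nu\sigma}=B_\nu+\sigma b_\nu+h'_\nu$. At a leaf, $B_\omega=2^L(\phi_{z^+_\omega}-\phi_{z^-_\omega})$. Negating all values if necessary, assume $y_\emptyset\le0$. For vertices with $y_\nu<\frac12$, define
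$$\Psi(\nu)=B_\nu+C\ln(\tfrac12-y_\nu).$$
At such a vertex put $\sigma=\operatorname{sgn}b_\nu$ and $t=\sigma\Delta_\nu/(\frac12-y_\nu)$. Apart from the summand $h'_\nu$, moving to the child with sign $\sigma$, or to the other child, changes $\Psi$ by
$$|b_\nu|+C\ln(1-t)\qquad\text{or}\qquad-|b_\nu|+C\ln(1+t),$$
respectively. A move is allowed when its logarithm is defined. We observe two facts.

(i) Some move gains at least $-0.1$. If $t\le0$, take the first. If $t\ge18/C$, take the second. Otherwise both are allowed, and their average gain is $\frac C2\ln(1-t^2)\ge-324/C$.

(ii) If $y_\nu\le\frac14$, then $t\le12\kappa$ by (2). The first move then gains at least $\frac12-24C\kappa\ge0.4$, and raises $y$ by at most $3\kappa$.

Descend from the root three levels at a time. If $y_\nu\ge\frac18$, then $h'_\nu=1$ by (S1), and three moves of type (i) raise $\Psi$ by at least $0.7$. If $y_\nu<\frac18$, three moves of type (ii) raise $\Psi$ by at least $1.2-1=0.2$. We reach a leaf with $y_\omega<\frac12$ and
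$$B_\omega\ge L/15-C\ln3\ge L/20 .$$
As $L/40>12SL\varepsilon$, (S1) gives $z^+_\omega=1$ or $z^-_\omega=-1$. By Step 1, $y_\omega\ge1-\gamma$, a contradiction. ∎

### 5.2 Levers

Fix $\theta=10^{-14}\beta^6$, an integer $r$ with $\beta\sqrt{\theta r}>500/\beta$, and $\Lambda=1000\sqrt r/\beta$. Let $R\ge\max\{2r\Lambda,4/\beta\}$ be a constant that also bounds the ratio of degree to unit for the marked blocks of the tree. Put $\xi=1/(6r)\le\beta/10$ and $K=(R+1)/\xi$.

Every block $x$ that we mark will have $|f(x)|\le R$ and noise at most $s/4$, where $s$ is its unit. Its degree, and the Lipschitz constant of its resistance if it is soft, will be at most a constant times $s$.

A *lever* on $x$, with a parameter $k\in[K,K^2]$, is a new soft block $t$ joined to $x$ with weight $ks$, with resistance $ks\beta\operatorname{clip}(2kt)$. We call $t$ a *port* of *scale* $ks$. Before anything else is attached to $t$, its force is its scale times its *signal*
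$$p=x-\beta\operatorname{clip}(2kt).$$
Note that $|p|\le2$. The port is *live* if $|p|>\beta/2$.

**Lemma 5.2.** *Whatever is attached to the port $t$, the following hold.*

1. *If $|t|\ge\xi$, then $\operatorname{sgn}(t)\,p\ge\frac14$.*
2. *If $t$ is not live, then $x$ is contrary.*
3. *If $x$ is itself a live port of scale $s'$, marked with unit $\beta s'/2$, then $t$ is live.*

*Proof.* The total force on $x$ is $s(f(x)+kt)$, and its tolerance is at most $s(\frac14+o(1))$. Thus
$$\sigma(f(x)+kt)>\tfrac12\ \Longrightarrow\ \sigma x\ge\tfrac12 .\tag{3}$$
Part 1 follows because $k\xi\ge R+1$.

If $t$ is not live, then $|x|\le3\beta/2$, so $|f(x)+kt|\le\frac12$ by (3). If moreover $\sigma f(x)>1$, then $\operatorname{clip}(2kt)=-\sigma$, and so $\sigma x=\sigma p-\beta\le-\beta/2$. This proves Part 2.

In Part 3 we have $|f(x)|>1$. If $x$ were contrary, it would have $|x|\ge\beta/2\ge\xi$ and sign opposite to its own signal. This contradicts Part 1 for the port $x$. Now apply Part 2. ∎

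A *bundle* of scale $s$ is a family of ports with scales $s\pi_k$, where $\pi$ is a probability vector. Its *live share* is the $\pi$-probability of a live port.

Let $\Gamma=K\beta/2\ge2$. A lever as in Part 3 multiplies a scale by any chosen number in $[\Gamma,\Gamma^2]$. By stacking levers we can therefore *raise* a bundle by any factor at least $\Gamma$. This keeps $\pi$, does not decrease the live share, and adds load at most $2\beta$ times the new scale.

### 5.3 Mixers

The tree guarantees only one live port among exponentially many. The next gadget spreads the signal.

Take a bundle with ports $t_k$, scales $s\pi_k$ and signals $p_k$. For each $r$-tuple $a$ of indices, with product probability $\pi_a$, create blocks $x_a$ and $y_a$. With $j$ uniform in $\{1,\dots,r\}$ and independent of $a$, define the linear forms
$$A_k=\tfrac12\mathbb E[x_a\mid a_j=k],\qquad B_k=\tfrac12\mathbb E[y_a\mid a_j=k].$$
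Add the term $\sum_ks\pi_k\Lambda\,(t_kA_k+A_kB_k+B_k^2/2)$, and add $s\pi_k\Lambda t_k$ to the resistance of $t_k$. Mark $x_a$ and $y_a$ with unit $s\pi_a/(2r)$; their degrees are at most $2r\Lambda$ units. Put a lever with parameter $K$ on each. The new ports form the output bundle of the *mixer*.

**Lemma 5.3.** *If the input bundle has live share at least $\theta/2$, then the output bundle has live share at least $\theta$.*

*Proof.* Put $u_k=\Lambda(t_k-A_k)$ and $v_k=\Lambda(A_k+B_k)$. The force on $t_k$ is $s\pi_k(p_k-u_k)$. Since $|A_k|\le\frac12$ and $\Lambda$ is large, $t_k$ cannot be saturated. So $u_k=p_k+o(1)$, and in particular $|u_k|\le3$. By Lemma 5.2(1), $u_kt_k\ge-3\xi$.

Let $\|\cdot\|$ be the norm in $L^2(\pi)$ and put $\lambda=\sqrt r\|u\|$. Live ports have $|u_k|\ge\beta/3$, so
$$\lambda\ge\beta\sqrt{\theta r}/5>100/\beta.\tag{4}$$

Let $U=\sum_ju_{a_j}$ and $V=\sum_jv_{a_j}$. Differentiating the added term gives $f(x_a)=U+V$ and $f(y_a)=V$. We estimate $\mathcal E=\mathbb E[f(x_a)x_a+f(y_a)y_a]$ in two ways. First,
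$$\mathcal E=2r\,\mathbb E_k[(u_k+v_k)A_k+v_kB_k]=2r\,\mathbb E_k\Big[u_kt_k+\frac{v_k^2-u_k^2}\Lambda\Big]\ge-1+\frac{2r\|v\|^2-2\lambda^2}\Lambda .\tag{5}$$

Second, suppose the output has live share below $\theta$. By Lemma 5.2(2), the event $\mathcal B$ that $x_a$ or $y_a$ is not contrary has probability below $2\theta$. A contrary block satisfies $f(x)x\le1-\frac\beta2|f(x)|$, and any block satisfies this after adding $2|f(x)|$ on the right. With $F=|U+V|+|V|$ we get
$$\mathcal E\le2-\tfrac\beta2\mathbb EF+2\,\mathbb E[F\mathbf 1_{\mathcal B}].$$
Every random variable $Z$ satisfies $\mathbb E[|Z|\mathbf 1_{\mathcal B}]\le2\theta\,\mathbb E|Z|+\sqrt{2\theta\operatorname{Var}Z}$. Using $4\theta\le\beta/4$ and $F\ge|U|$, we obtain
$$\mathcal E\le2-\tfrac\beta4\mathbb E|U|+3\sqrt\theta\,\lambda+6\sqrt{\theta r}\,\|v\|.\tag{6}$$

Next, $\mathbb E|U|\ge\lambda/6$. This is clear if $(\mathbb Eu)^2\ge\|u\|^2/2$. Otherwise $U_0=U-\mathbb EU$ has variance $w\ge\lambda^2/2\ge36$, and $\mathbb EU_0^4\le3w^2+36w\le4w^2$. Hölder's inequality gives $\mathbb E|U_0|\ge\sqrt w/2$, so $\mathbb E|U|\ge\sqrt w/4\ge\lambda/6$.

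Combine (5) and (6), and use $6\sqrt{\theta r}\|v\|-2r\|v\|^2/\Lambda\le5\theta\Lambda$. This yields
$$\frac{\beta\lambda}{24}\le3+\frac{2\lambda^2}\Lambda+3\sqrt\theta\,\lambda+5\theta\Lambda .$$
Since $\lambda\le3\sqrt r$, we have $2\lambda^2/\Lambda\le0.006\beta\lambda$. By (4), $5\theta\Lambda\le0.0025\beta\lambda$. So the right side is at most $3+0.01\beta\lambda$. Hence $\lambda<100/\beta$, contradicting (4). ∎

**Proposition 5.4 (sources).** *For every $d$ there is a probability vector $\pi$ with the following property. For all $s,\tau>0$ there is a gadget, called a* source *of scale $s$, with valencies at least $d$, total load at most $s$ and total crowd mass at most $\tau s$. It ends in a bundle with scales $s\pi_k$ whose live share is at least $\theta$.*

*Proof.* Put a lever on every marked block of the tree, and regard each port as a bundle. By Lemmas 5.1 and 5.2, one of them is live.

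While at least two bundles remain, raise two of them to a common scale and apply a mixer to their union. By Lemma 5.3, some bundle always has live share at least $\theta$. This process ends with one bundle and determines $\pi$.

Finally, raise this bundle by a very large factor. Relative to the new scale, the crowd mass and the earlier load become arbitrarily small, and the new load is at most $2\beta$. Rescale all weights, masses and resistances to make the scale $s$. ∎

## 6 Impossibility of Balanced States

A source works only when its supply is good. We now show that it can pay for more supply than it consumes. Fix $q=\lceil16/\theta\rceil$ and $M=2400q$.

### 6.1 Latches and Supplies

Let $t$ be a port, and normalize its scale to 1. Put $I=M^2/4$. A *latch* on $t$ consists of blocks $x,x',y$ and a soft block $z$ with resistance $(9I/M)\operatorname{clip}(Mz)$. We add the term
$$\ell\,\Phi+4Iy^2,\qquad\text{where}\quad\ell=\frac{x+2x'}3,\quad\Phi=Mt+4Iy+3Iz .$$
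The load is $9M/4$, which is linear in $M$. The next lemma shows that the output $x$ withstands a force quadratic in $M$.

**Lemma 6.1.** *If $t$ is live and further terms add at most $M^2/30$ to the degree of $x$, then $x$ is saturated.*

*Proof.* The field of $x$ is within $2I/15$ of $\Phi/3$, so it suffices to show $|\Phi|\ge I/2$. The forces on $x'$, $y$, $z$ and $t$ are
$$\tfrac23\Phi,\qquad4I(\ell+2y),\qquad\tfrac{3I}M\big(M\ell-3\operatorname{clip}(Mz)\big),\qquad p+M\ell .$$
If $y$ is saturated, then $|\Phi|\ge I-M$. Otherwise $y=-\ell/2+o(1)$, and if $z$ is saturated then $|\Phi|\ge I-M-o(1)$. Either bound suffices.

Suppose neither is saturated. Then $M\ell=3\operatorname{clip}(Mz)+o(1)$, so $|\ell|<\frac13$ and $x'$ is not saturated. Therefore $\Phi=o(1)$, that is,
$$t=\tfrac M4(2\ell-3z)+o(1).\tag{7}$$

- Case 1: $|Mz|\le1$. Then $z=\ell/3+o(1)$, so $t=M\ell/4+o(1)$ and $|t|\le\frac34+o(1)$. As $t$ is not saturated, $p=-M\ell+o(1)=-4t+o(1)$. Since $|p|>\beta/2$, we get $|t|\ge\beta/10\ge\xi$ and $pt<0$. This contradicts Lemma 5.2(1).
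- Case 2: $\sigma Mz>1$. Then $\sigma M\ell=3+o(1)$, so $\sigma(p+M\ell)\ge1-o(1)$ and $t=\sigma$. But (7) gives $\sigma t\le\frac34+o(1)$, a contradiction. ∎

Next we build supplies. Let $c_a$ be linear forms in existing blocks, with probabilities $\lambda_a$. Assume their coefficients are nonnegative, with sums bounded by a constant. A supply of *strength* $B$ *driven by* these forms consists of new blocks $Y_a$, a new block $X$, and the term
$$B\sum_a\lambda_aY_a(c_a+WX).$$

**Lemma 6.2.** *Suppose the supply serves a total load of at most $B/10$, and further terms add at most $MB$ to the degree of $X$. Then:*

1. *$Y_a=\operatorname{sgn}(c_a+WX)$ whenever $|c_a+WX|\ge\frac18$;*
2. *if $X$ is not saturated, then $|\mathbb EY|\le\delta$ and $|X|\le\frac1{10}$.*

*Proof.* The field of $Y_a$, divided by $\lambda_aB$, is within $\frac1{10}$ of $c_a+WX$. Its degree is at most a constant times $\lambda_aB$. This gives Part 1.

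If $X$ is not saturated, then $W|\mathbb EY|\le M+\varepsilon(W+M)$, so $|\mathbb EY|\le\delta$ for large $W$ and small $\varepsilon$. If also $|X|>\frac1{10}$, then for large $W$ Part 1 makes all $Y_a$ equal to $\operatorname{sgn}X$, a contradiction. ∎

### 6.2 Generations

A *generation* is a family of blocks, called *outputs*, each with a *budget*. Later terms may add at most the budget to its degree. An output $x$ is *active* if $|x|\ge\frac12$. The *active share* is the fraction of the total budget that belongs to active outputs.

A *cell* of strength $B$ with input form $c$ consists of:

- a supply of strength $B$ with two equally likely blocks, driven by the forms $c$ and $0$;
- a source of scale $s=B/(40M)$, with a latch on each of its final ports.

The supply serves all soft blocks of the cell. Their total load is at most $4Ms=B/10$. The outputs of the cell are the latch outputs, with budgets $\pi_kM^2s/30=\pi_kMB/1200$, and the block $X$, with budget $MB/1200$. Their total budget is $MB/600$.

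**Lemma 6.3.** *If $|c|\ge\frac14$, then the outputs of the cell have active share at least $\theta/2$.*

*Proof.* If $X$ is saturated, the share is at least $\frac12$. Otherwise $|\mathbb EY|\le\delta$. One of $|c+WX|$ and $|WX|$ is at least $\frac18$, so one supply block is saturated. The other then has absolute value at least $1-2\delta$, so the supply is good. Apply Lemma 4.4, Proposition 5.4 and Lemma 6.1. ∎

To feed cells from a generation with total budget $Q$ and active share $\psi$, we use *random $(m,H)$-forms*
$$c=k_1x_1+\dots+k_mx_m .$$
Here the $x_j$ are outputs drawn in proportion to their budgets, the $k_j$ are uniform in $\{1,\dots,H\}$, and all draws are independent. Index the outcomes by $a$, with probabilities $\lambda_a$.

If some $x_j$ is active and the other coefficients are fixed, the $H$ possible values of $c$ are at least $\frac12$ apart. So for every real $\zeta$,
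$$\Pr\big[\,|c+\zeta|\ge\tfrac14\,\big]\ge(1-1/H)\big(1-(1-\psi)^m\big).\tag{8}$$
Moreover, the budgets are respected if each form $c_a$ is multiplied by a new block with coefficient at most $\lambda_aQ/(mH)$.

The *next generation* is obtained as follows. For each $(q,2)$-form $c_a$, create a cell with input $c_a$ and strength $\lambda_aQ/(2q)$, and take the outputs of all these cells. The new total budget is $MQ/(1200q)=2Q$. The new sources have total scale at most $Q$. By (8) and Lemma 6.3, the new active share is at least
$$\tfrac\theta4\big(1-(1-\psi)^q\big)\ge\tfrac\theta8\min\{1,q\psi\}\ge\min\{\theta/8,\,2\psi\}.\tag{9}$$

### 6.3 Proof of Theorem 4.3

We may assume that $d$ is large. All sources use the same $\tau$, chosen at the end. We describe the network and reason about an arbitrary $\varepsilon$-state of it.

*The first generation.* Take $4d-1$ hubs. For each of the $T=\binom{4d-1}{2d}$ sets of $2d$ hubs, create a crowd of mass 1 joined to these hubs. Join it also to a probe of its own, with multiplicity $d$. These probes are the outputs, each with budget $d/2$.

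Some $2d$ hubs have a common value $\sigma$. Their crowd has $\sigma\phi\ge d$, so it equals $\sigma$. Its probe has $\sigma\phi\ge d/2$ and noise $2\sqrt d$, so it is active. Thus the active share is at least $1/T$.

*Amplification.* Add $N\ge\log_2T$ further generations. By (9), the last has active share at least $\theta/8$. Its total budget is $Q=2^NTd/2$.

*The last source.* Choose $q',H'$ with $(1-1/H')(1-(1-\theta/8)^{q'})\ge1-\delta$. Create one supply of strength $B=Q/(q'H')$, driven by all $(q',H')$-forms of the last generation. Let it serve a source of scale $s=B/10$, with final ports $t_1,\dots,t_P$ and no latches.

Put $t_{P+1}=X$ for the block $X$ of this supply, and put $t_{P+2}=Z_0=0$ and $e=\beta s\min_k\pi_k$. Create blocks $Z_1,\dots,Z_{P+2}$ and add the term
$$e\sum_{i=1}^{P+2}10^{-i}Z_i\,(3t_i+Z_{i-1}).$$
Finally, join a crowd $c^*$ of mass $e\,10^{-P-3}/d$ to $Z_{P+2}$ with multiplicity $d$.

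**Claim.** *For some $i\le P+1$, the value $t_i$ is saturated and $|t_j|\le\frac1{10}$ for all $j>i$.*

*Proof of the Claim.* If $X$ is saturated, take $i=P+1$. Otherwise $|X|\le\frac1{10}$, and the supply is good by Lemma 6.2 and (8) with $\zeta=WX$. So some port is live. The last term adds at most $0.3\beta$ times the scale to the force on any port, so every live port is saturated. By Lemma 5.2(1), every other port has $|t_k|<\xi\le\frac1{10}$. Take the last live port. ∎

For $j\le P+1$, the field of $Z_j$ is $e10^{-j}(3t_j+Z_{j-1}+Z_{j+1}/10)$. For $j=i$ the bracket has absolute value at least $1.9$. For $j>i$ it has absolute value at least $0.6$, provided $Z_{j-1}$ is saturated. By induction, $Z_{P+1}$ is saturated.

In units of $e10^{-P-2}$, the probe $Z_{P+2}$ then has field at least $0.9$ in absolute value and noise at most $0.2$. So $|Z_{P+2}|\ge\frac12$, which means $|\phi_{c^*}|\ge D_{c^*}/2$.

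*The masses.* Since $\pi$ depends only on $d$, the mass of $c^*$ is $\mu(d)\,Q$ for some $\mu(d)>0$ independent of $\tau$ and $N$. The sources have total scale at most $2Q$, so all other crowds have total mass at most $T+2\tau Q$. For small $\tau$ and large $N$, the crowd $c^*$ therefore has at least a $1-\alpha$ fraction of the mass.

All valencies are at least $d$. Every requirement on $\varepsilon$ involved only constants, so $\varepsilon$ is independent of $d$ and $\alpha$. This proves Theorem 4.3, and with it Theorem 3.1. ∎

## 7 Conclusion and Discussion

We have shown that capacity constraints can cost some agent a constant fraction of her fair share of friends, no matter how many friends she has. Let $\rho^*$ be the supremum of all $\rho$ for which every graph has a bisection giving each vertex $\rho\deg v-O(1)$ neighbours in its own part. Together with [12], our result gives
$$\tfrac14\le\rho^*<\tfrac12 ,$$
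and the same holds for neighbours in the opposite part. Our $\varepsilon_0$ is extremely small and we have not tried to optimize it. Determining $\rho^*$ is the main open problem.

By the bound of [13], any instance like ours must have maximum degree exponential in its minimum degree. It would be interesting to know how much irregularity is really needed. We have also treated only two dorms. Finally, since our dorms are identical, the Pareto envy-freeness of [8] holds trivially in our instances. Whether that weaker notion can always be met within a factor $1-o(1)$ is not settled by our construction.
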